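\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zhat}{\widehat\ZZ}
\newcommand{\OO}{\mathcal O}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Gb}{\overline G}
\newcommand{\Nb}{\overline N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\defi}[1]{\textsf{#1}}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Open image index bounds over number fields without enumeration}
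\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zywina proved that the Galois image of a typical non-CM elliptic curve over a fixed number field $K$ meets $\SL_2(\Zhat)$ in a subgroup of index at most $1382400$, with smaller bounds when $K$ omits certain square roots. In his proof a computer lists $11960$ groups and finds the commutator subgroup of each. We obtain the same constants by hand from three facts in the Cummins--Pauli tables. The main tool is an inequality, valid also for $p=2$, that bounds the index of the commutator subgroup of a $p$-adic group by the square of the index of the group. The sharper bound for $K=\QQ$ is an older theorem, which we quote, as Zywina does.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Index bounds}

Let $E$ be a non-CM elliptic curve over a number field $K$, with $j$-invariant $j_E$. The absolute Galois group $\Gal_K$ acts on the torsion of $E$ through a subgroup $G_E\subseteq\GL_2(\Zhat)$, which is open by Serre's theorem \cite{Ser72}. Its determinant is the image of the cyclotomic character, so only $G_E\cap\SL_2(\Zhat)$ needs to be bounded. Our subject is the following result. (It is stated in \cite{Zyw24} for the transpose of $G_E$, which makes no difference.)

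\begin{thm}[{\cite[Theorem 1.2]{Zyw24}}]\label{T:main}
Every number field $K$ has a finite subset $J_K$ with the following property. Let $E/K$ be a non-CM elliptic curve such that $j_E\notin J_K$ and such that $G_E$ modulo $\ell$ contains $\SL_2(\FF_\ell)$ for every prime $\ell>19$. Then $[\SL_2(\Zhat):G_E\cap\SL_2(\Zhat)]$ is at most
\[
\begin{array}{lrl}
\mathrm{(a)}&1382400&\text{for every $K$},\\
\mathrm{(b)}&677376&\text{if }K\not\supseteq\QQ(\sqrt{-1},\sqrt2,\sqrt3,\sqrt5),\\
\mathrm{(c)}&172800&\text{if }K\cap\QQ(\sqrt{-1})=\QQ,\\
\mathrm{(d)}&30000&\text{if }K\cap\QQ(\sqrt{-1},\sqrt2,\sqrt3)=\QQ,\\
\mathrm{(e)}&7200&\text{if }K\cap\QQ(\sqrt{-1},\sqrt2,\sqrt3,\sqrt5,\sqrt7,\sqrt{11})=\QQ,\\
\mathrm{(f)}&1536&\text{if }K=\QQ.
\end{array}
\]
\end{thm}

The bounds (a)--(e) are the new content of the theorem in \cite{Zyw24}. They are proved there by developing a theory of agreeable subgroups of $\GL_2(\Zhat)$, listing by machine the $11960$ conjugacy classes of genus at most $1$, and computing all their commutator subgroups. We shall prove (a)--(e) without agreeable subgroups and without any new machine computation. Like \cite{Zyw24}, we start from the published tables of congruence subgroups \cite{CP03}, but we need only the facts recorded in Proposition~\ref{P:CP}.

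The bound (f) goes back to \cite{Zyw15}, and \cite{Zyw24} takes it from the earlier computations of \cite{Zyw15,Zyw22}. It depends on Mordell--Weil ranks over $\QQ$. We also quote it, and we claim no new proof of it.

\subsection{Notation}

We write $\ZZ_M=\prod_{p|M}\ZZ_p$ and identify scalars with scalar matrices. A subgroup $G\subseteq\GL_2(\ZZ_M)$ is \defi{admissible} if it is open and contains $\ZZ_M^\times$. Its projection to $\GL_2(\ZZ_p)$ is $G_p$. The congruence subgroup $\Gamma_G:=G\cap\SL_2(\ZZ)$ is dense in $G\cap\SL_2(\ZZ_M)$, and the \defi{genus} of $G$ is that of $\Gamma_G$. For subgroups $G$ and $N$, the closed group generated by the commutators $gxg^{-1}x^{-1}$ with $g\in G$ and $x\in N$ is $[G,N]$.

When a prime $p$ is fixed, $|\cdot|$ is the $p$-adic absolute value. The images of $G\subseteq\GL_2(\ZZ_p)$ in $\PGL_2(\ZZ_p)$ and $\PGL_2(\FF_p)$ are $PG$ and $\Gb$. We put $T=\mat1101$ and $T_k=\mat10k1$. The matrices in $\GL_2(\ZZ_2)$ that are upper triangular modulo $2$ form a Sylow $2$-subgroup, denoted $B$.

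\subsection{Ideas underlying the proof}

The first step is the one taken in \cite{Zyw15,Zyw24}: by Faltings' theorem it suffices to bound the index of $[G,G]$ for groups $G$ of genus at most $1$. We bound this index by a product of local indices, so the way in which different primes are entangled need not be classified.

The local indices are governed by the fact that the Lie bracket $\bigwedge^2\mathfrak{pgl}_2(\ZZ)\to\slt(\ZZ)$ is an isomorphism. As the rank is $3$, a sublattice of index $n$ has a bracket lattice of index $n^2$. Proposition~\ref{P:square} is the analogue for groups. For odd $p$, its case $\kappa=1$ is essentially Pink's description of commutator subgroups \cite{Pin93}. Lombardo \cite{Lom15} adapted Pink's method to $p=2$ for use in the open image theorem, with losses that are too large for our purpose. To avoid any loss we rescale Pink's map to the classical Gibbs--Rodrigues coordinate of a rotation, in which the group law has a short closed form.

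The constants then appear as products of local factors. For instance, $1382400=768\cdot3\cdot600$ comes from $\Gamma(2)\cap\pm\Gamma_1(5)$, and $677376=96\cdot3\cdot2352$ comes from $\Gamma_0(2)\cap\pm\Gamma_1(7)$.

\section{Overview and group theoretic results}

\subsection{Congruence subgroups of low genus}

Let $\Gamma\subseteq\SL_2(\ZZ)$ be a congruence subgroup containing $-1$. If it has index $m$, genus $g$, $c$ cusps, and $\nu_2$ and $\nu_3$ elliptic points of orders $2$ and $3$, then
\begin{equation}\label{E:genus}
12(g-1)=m-6c-3\nu_2-4\nu_3.
\end{equation}
We read the following from the tables of Cummins and Pauli, in which each label begins with the level.

\begin{prop}[\cite{CP03}]\label{P:CP}
Suppose that $g\le1$.
\begin{enumerate}
\item\label{CP:level} At most one prime $\ell\ge5$ divides the level of $\Gamma$.
\item\label{CP:index} If $m>84$, then $\Gamma$ lies in one of the genus $1$ classes $\mathrm{8K}$, $\mathrm{16M}$, $\mathrm{32E}$, $\mathrm{12V}$, $\mathrm{24J}$, $\mathrm{15I}$ of index $96$, or $\mathrm{9H}$, $\mathrm{27C}$ of index $108$.
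\item\label{CP:cusps} If $m=6$ and $c=3$, then the level is $2$ or $4$. If $m=36$, $g=0$ and the level is a power of $3$, then $c\ge6$.
\end{enumerate}
\end{prop}

The eight classes in (\ref{CP:index}) are easily named. The groups
\begin{equation}\label{E:big}
\Gamma_0(r)\cap\pm\Gamma_1(d),\qquad (r,d)=(32,8),\ (24,12),\ (15,15),\ (27,9),
\end{equation}
have genus $1$. Together with their conjugates by matrices $\diag(k,1)$, they realize all eight pairs of level and index. So each group in (\ref{CP:index}) is conjugate in $\GL_2(\QQ)$ to one of (\ref{E:big}).

\subsection{Reduction to commutator subgroups}

Let $M$ be the product of the primes up to $19$. The next theorem is proved in \S\ref{S:global}.

\begin{thm}\label{T:group}
Let $K$ be a number field. Let $G\subseteq\GL_2(\ZZ_M)$ be an admissible group of genus at most $1$ such that $\det G$ contains the image of $\Gal_K$ under the $M$-adic cyclotomic character. Then $[\SL_2(\ZZ_M):[G,G]]$ satisfies the bounds \textup{(a)--(e)}.
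\end{thm}

We recall some standard facts from \cite[IV \S3.4]{Ser68}. For $\ell\ge5$, the group $\SL_2(\ZZ_\ell)$ is perfect, and it lies in every closed subgroup of $\GL_2(\ZZ_\ell)$ whose reduction contains $\SL_2(\FF_\ell)$. For $\ell>5$ and $p\neq\ell$, the simple group $\PSL_2(\FF_\ell)$ is not a subquotient of $\GL_2(\ZZ_p)$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $C_k\subseteq\GL_2(\ZZ_M)$ be the kernel of reduction modulo $M^k$. An admissible group $G$ that satisfies the determinant condition of Theorem~\ref{T:group} has a modular curve $X_G$ over $K$ of the same genus. If the $M$-adic image of $G_E$ lies in $G$, then $j_E$ is the image of a point of $X_G(K)$ \cite[IV]{DR73}. Let $J_K$ consist of the $j$-invariants of the non-cuspidal $K$-points on the finitely many such curves with $G\supseteq C_{18}$ and genus at least $2$. It is finite by Faltings' theorem \cite{Fal83}.

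Take $E$ as in the theorem, and let $G$ be generated by $\ZZ_M^\times$ and the $M$-adic image of $G_E$. Then $GC_{18}$ has genus at most $1$. The squares have index $2^9$ in $\ZZ_M^\times$, so $GC_{18}$ has index at most $108\cdot2^9<2^{16}$. Hence $GC_k=GC_{k+1}$ for some $2\le k\le17$. Since $C_{k+1}$ is the Frattini subgroup of $C_k$, we get $G\supseteq C_k$. Thus $G=GC_{18}$ has genus at most $1$.

For $\ell>19$, the facts recalled above show that $\PSL_2(\FF_\ell)$ is a composition factor of $G_E\cap\GL_2(\ZZ_\ell)$, and then that $G_E\supseteq\SL_2(\ZZ_\ell)$. Therefore $G_E$ contains $[G,G]\times\prod_{\ell>19}\SL_2(\ZZ_\ell)$, and Theorem~\ref{T:group} gives (a)--(e).

Finally let $K=\QQ$. By \cite[Theorem 1.3]{Zyw15}, outside a finite set of $j$-invariants, every $E/\QQ$ whose representations modulo the primes $\ell>19$ are surjective has $[\GL_2(\Zhat):G_E]\le1536$. Since $\det G_E=\Zhat^\times$, adding this set to $J_\QQ$ gives (f).
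\end{proof}

\subsection{Local bounds}\label{SS:local}

Fix a prime $p$ and an admissible group $G\subseteq\GL_2(\ZZ_p)$. We call $G$ \defi{unipotent} if $\Gb$ is a $p$-group. Otherwise we call $G$ \defi{split}, \defi{nonsplit} or \defi{large} according as its action on $\FF_p^2$ is reducible, irreducible but not absolutely irreducible, or absolutely irreducible. There are no split groups for $p=2$. For odd $p$, the determinants in a unipotent group are squares.

Let $N$ be an admissible normal subgroup of $G$, with $N=G$ if $p=2$. Put
\[
i=[\SL_2(\ZZ_p):[G,N]],\qquad m=[\SL_2(\ZZ_p):N\cap\SL_2(\ZZ_p)],\qquad\varepsilon=[\ZZ_p^\times:\det G],
\]
and let $q$ be the largest power of $p$ dividing $m$.

\begin{prop}\label{P:local}\hfill
\begin{enumerate}
\item\label{L:small} If $p=3$ and $m=1$, then $i\le3$, and $i=1$ when $\varepsilon=1$. If $p=2$, then $i\le4$ for $m=1$ and $i\le96$ for $m=3$. If $p=2$ and $\det G$ contains some $\delta\equiv3\pmod4$, then $i\le2$ for $m=1$, $i\le12$ for $m=3$, and $i\le96$ when $m=6$ and $\Gamma_G$ has three cusps.
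\item\label{L:large} If $G$ is large, then $i\le2\varepsilon m$.
\item\label{L:ns} Suppose that $G$ is nonsplit, $\#\Gb>2$ and $\Nb\ne1$; the last two conditions are automatic for $p=2$. Then there is a $j\ge1$ such that $G$ lies in a nonsplit Cartan subgroup modulo $p^j$ and $i\le(p^2-1)p^{4j-2}$. In particular, $p^{2j-1}$ divides $m$.
\item\label{L:odd} Let $p$ be odd. If $G$ is unipotent, then $m=(p^2-1)q/2$ and $i\le(p^2-1)p^2q^2$. If $G$ is split or nonsplit, then $m$ is divisible by $p+1$ or by $p(p-1)$, respectively, and $i\le(p^2-1)q^2$.
\item\label{L:two} If $p=2$ and $G$ is unipotent, then $3\mid m$ and $i\le\frac43\varepsilon^2m^2$.
\end{enumerate}
\end{prop}

The assertions about $m$ follow from the orders of the Borel and Cartan subgroups. The bounds on $i$ are proved in the next two sections.

\section{Basic group theory}

We keep the notation of \S\ref{SS:local}. The squares have index $2/|2|$ in $\ZZ_p^\times$. So every closed subgroup $W\subseteq\SL_2(\ZZ_p)$ satisfies
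\begin{equation}\label{E:SLPGL}
[\SL_2(\ZZ_p):W]=\frac{|2|\cdot[\PGL_2(\ZZ_p):PW]}{\#(W\cap\{\pm1\})}.
\end{equation}

\subsection{Groups of small index}

\begin{proof}[Proof of Proposition~\ref{P:local}(\ref{L:small})]
Put $H=N\cap\SL_2(\ZZ_p)$ and $A=H/[G,N]$. Then $i=m\cdot\#A$, and $G$ acts trivially on $A$. The matrix $D_\delta=\diag(\delta,1)$ conjugates $T$ to $T^\delta$ and $T_k$ to $T_k^{1/\delta}$.

The abelianization of $\SL_2(\ZZ)$ has order $12$ and is generated by $T$. So for $m=1$, the group $A$ is generated by $T$ and has order dividing $3$ if $p=3$, or $4$ if $p=2$. Conjugating by $D_{-1}$ or $D_\delta$ gives the improved bounds.

Now let $p=2$ and $m\in\{3,6\}$. Then $G$ is a pro-$2$ group, and we may assume $G\subseteq B$. Recall that $\Gamma_0(2)=\langle T,T_2\rangle$ and that $T^{-1}T_2$ has order $4$. If $m=3$, then $H$ is the closure of $\Gamma_0(2)$. Conjugating by $\diag(3,1/3)$ gives $T^8=1$ in $A$, so $\#A\le32$. If $\delta\in\det G$, then $D_\delta\in G$, so $T^2=T_2^2=1$ in $A$ and $\#A\le4$.

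If $m=6$ and there are three cusps, then there are no elliptic points, so $H$ contains exactly one of $T$ and $T_2$. The matrix $\mat0120$ normalizes $B$ and exchanges these two. We may therefore assume that $H$ is the closure of $\Gamma_0(4)=\langle-1,T,T_4\rangle$. Again $T^8=1$ in $A$. The group $G$ contains $D_\delta$ or $T_2D_\delta$. In the first case $T^2=T_4^2=1$ in $A$. In the second, the identity $T_2TT_2^{-1}=-T_4T^{-1}$ gives $T=(-T_4T^{-1})^\delta$ in $A$, so $-1$ and $T$ generate $A$. Either way $\#A\le16$.
\end{proof}

\subsection{Large groups}

\begin{proof}[Proof of Proposition~\ref{P:local}(\ref{L:large})]
Put $W=[G,N]$, $n=[\GL_2(\ZZ_p):N]$, $a=[PN:PW]$ and $w=\#(W\cap\{\pm1\})$. By (\ref{E:SLPGL}) we have $i=|2|\,na/w$.

Let $p$ be odd. By Dickson's classification \cite[\S2]{Ser72}, $\Gb$ is dihedral of order at least $4$ and prime to $p$, or is one of $A_4$, $S_4$, $A_5$, $\PSL_2(\FF_p)$, $\PGL_2(\FF_p)$. So it has a noncyclic subgroup of order prime to $p$. This subgroup fixes no nonzero vector of $\slt(\FF_p)$, and hence has no nonzero coinvariants on any submodule. Applying this to the layers of the congruence filtration, we find that $PW$ contains the kernel of $PN\to\Nb$. Thus $a=[\Nb:[\Gb,\Nb]]$.

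If an involution of $\Nb$ lies in a Klein four-subgroup of $\Gb$, then $w=2$. Indeed, generators of that subgroup anticommute modulo $p$, so $W$ has an element congruent to $-1$, whose $p^k$-th powers tend to $-1$. Now inspect Dickson's list. If $\Nb=\Gb$, then $n=\varepsilon m$ and $a\le4$, with $a>2$ only if $\Gb$ contains a Klein four-group. If $\Nb\ne\Gb$, then $n\le2m$ and $a\le2$, with $a=2$ only if $\Gb$ is dihedral and $\Nb$ has even order, in which case $w=2$. So $i\le2\varepsilon m$ in both cases.

Let $p=2$, so that $\Gb\cong S_3$. Take $C\subseteq W$ of order $3$, let $D$ be its normalizer in $G$, and put $\OO=\ZZ_2[C]$. The Frattini argument gives $G=WD$. Hence $D_0=D\cap\OO^\times$ has index $2$ in $D$, and the other coset acts by inversion on $PD_0\subseteq\OO^\times/\ZZ_2^\times\cong\ZZ/6\ZZ\times\ZZ_2$. So $a\le2[PD_0:(PD_0)^2]$. This is at most $4$ unless $PD_0$ contains the involution $\sqrt{-3}$. In that case $a\le8$, and $w=2$ since the other coset anticommutes with $\sqrt{-3}$. Thus $i\le2n=2\varepsilon m$.
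\end{proof}

\subsection{Nonsplit groups}

\begin{proof}[Proof of Proposition~\ref{P:local}(\ref{L:ns})]
Choose $g\in G$ of finite order prime to $p$ that generates $\Gb$. Some power $h$ of $g$ lies in $N$ and is nonscalar modulo $p$. The ring $\OO=\ZZ_p[g]$ is unramified quadratic, and $M_2(\ZZ_p)=\OO\oplus\OO\iota$ with $\iota^2=1$ and $\iota a=\bar a\iota$. Each $x\in G$ has the form $(1+b\iota)a$ with $a\in\OO^\times$ and $b\in p\OO$. Choose $x$ for which the valuation $j$ of $b$ is least. Then $G$ lies in $\OO^\times$ modulo $p^j$, and
\[
xhx^{-1}h^{-1}\equiv1+b(1-h/\bar h)\iota\pmod{p^{j+1}}.
\]
Let $V_k\subseteq\slt(\FF_p)$ consist of the reductions of the $Y$ with $1+p^kY\in[G,N]$. We have found a nonzero element of $V_j\cap(\OO/p)\iota$. Conjugation by $g$ multiplies it by $g/\bar g$, which is not in $\FF_p$ modulo $p$ since $\#\Gb>2$. So $V_j\supseteq(\OO/p)\iota$.

Taking commutators shows that $V_{2j}$ contains the traceless line of $\OO/p$. Taking $p$-th powers gives $V_k\subseteq V_{k+1}$. The one exception is $p=2$, $k=1$, where $Y$ is sent to $Y+Y^2$; but for $Y\in(\OO/2)\iota$ the term $Y^2$ lies in the line just found. So $\dim V_k\ge2$ for $k\ge j$, and $\dim V_k=3$ for $k\ge2j$. Hence $i\le\#\SL_2(\ZZ/p^{2j}\ZZ)/p^{2j}=(p^2-1)p^{4j-2}$.
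\end{proof}

\section{Tight groups}

\subsection{Coordinates}

Call an admissible group $N\subseteq\GL_2(\ZZ_p)$ \defi{tight} if $PN$ is a pro-$p$ group and $\frac12\tr x$ is a unit for all $x\in N$. The second condition is automatic for odd $p$.

For $X,Y\in\slt(\QQ_p)$, write $XY=X\cdot Y+X\times Y$, where $X\cdot Y=\frac12(XY+YX)$ is a scalar and $X\times Y=\frac12(XY-YX)$. The form $X\cdot(Y\times Z)$ is alternating, and
\begin{equation}\label{E:triple}
X\times(Y\times Z)=(X\cdot Y)Z-(X\cdot Z)Y.
\end{equation}
Products of lattices will mean the $\ZZ_p$-spans of the products of their elements. The map $\theta(x)=2x/\tr x-1$ commutes with conjugation. For tight $N$, it identifies $PN$ with the set $\theta(N)\subseteq\slt(\ZZ_p)$ under the law
\[
X*Y=\frac{X+Y+X\times Y}{1+X\cdot Y}.
\]

Let $\lambda$ be the additive Haar measure with $\lambda(\slt(\ZZ_p))=1$. Inside $M_2(\ZZ_p)$, the set $N=\ZZ_p^\times(1+\theta(N))$ has additive measure $|2|(1-p^{-1})\lambda(\theta(N))$, while $\GL_2(\ZZ_p)$ has measure $(1-p^{-1})(1-p^{-2})$. So indices of subgroups of $\theta(N)$ are ratios of their measures. By (\ref{E:SLPGL}), an open subgroup $W$ of $N\cap\SL_2(\ZZ_p)$ satisfies
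\begin{equation}\label{E:volume}
[\SL_2(\ZZ_p):W]=\frac{1-p^{-2}}{\lambda(\theta(W))\cdot\#(W\cap\{\pm1\})}.
\end{equation}

\begin{lemma}\label{L:gen}
Let $A$ be a lattice with $A\times A\subseteq pA$ and $A\cdot A\subseteq p^2\ZZ_p$. A closed subgroup of $(A,*)$ that spans $A$ is equal to $A$.
\end{lemma}
\begin{proof}
The law $*$ induces addition on each $p^kA/p^{k+1}A$, and the $p$-th power of $X\in A$ is a unit times $pX$. So the subgroup covers every one of these layers.
\end{proof}

\subsection{The square law}

For $g\in\GL_2(\ZZ_p)$, put $s(g)=(\tr g)^2/\det g-4$.

\begin{prop}\label{P:square}
Let $N$ be a tight normal subgroup of an admissible group $G\subseteq\GL_2(\ZZ_p)$. Let $n=[\GL_2(\ZZ_p):N]$, and let $L$ be the $\ZZ_p$-span of $\theta(N)$. Then $L\cdot L\subseteq p\ZZ_p$, and
\[
[\SL_2(\ZZ_p):[G,N]]\le\frac{n^2}{(1-p^{-2})\,\kappa}
\]
holds with $\kappa=1$. It also holds with $\kappa=|s(g)|/|4U^2|$, where $g$ is any element of $G$ with $s(g)\ne0$ and $U$ is a generator of $L\cap\QQ_p[g]$.
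\end{prop}

\begin{proof}
Put $\Sigma=\theta(N)$ and $\Sigma'=\theta([G,N])$. We have $n=(1-p^{-2})/(|2|\lambda(\Sigma))$. So by (\ref{E:volume}) it suffices to prove that
\begin{equation}\label{E:goal}
\lambda(\Sigma')\ge|4|\,\kappa\,\lambda(\Sigma)^2.
\end{equation}

\smallskip\noindent\emph{Step 1: the lattices.}
For $X,Y\in\Sigma$ we have $X\cdot Y\in p\ZZ_p$. For odd $p$, this is because $X$ and $Y$ are strictly triangular modulo $p$ in a common basis. For $p=2$, it is because the half-trace $1+X\cdot Y$ of $(1+X)(1+Y)$ is a unit. Thus $L\cdot L\subseteq p\ZZ_p$, and the formula for $*$ shows that $\Lambda:=L\times L$ lies in $L$. So $(L,*)$ is a group. The bracket is a linear isomorphism $\bigwedge^2\slt(\QQ_p)\to\slt(\QQ_p)$, and comparison with $\slt(\ZZ_p)$ gives
\[
\lambda(2\Lambda)=|4|\,\lambda(L)^2.
\]

Let $X_1,X_2,X_3$ be a basis of $L$ and put $\Delta=X_1\cdot(X_2\times X_3)$. Then $L\cdot\Lambda=\Delta\ZZ_p$. The identity $\Delta X=\sum(X\cdot X_1)\,X_2\times X_3$, summed cyclically, gives $\Delta L\subseteq p\Lambda$. With (\ref{E:triple}) we obtain
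\[
L\times\Lambda\subseteq pL,\qquad L\times(L\times\Lambda)\subseteq p\Lambda,\qquad\Lambda\times\Lambda\subseteq p\Lambda,\qquad\Lambda\cdot\Lambda=L\cdot(L\times\Lambda)\subseteq p^2\ZZ_p.
\]
In particular, Lemma~\ref{L:gen} applies to $2\Lambda$ and $4\Lambda$. For $x=1+X$ and $y=1+Y$ we have $xyx^{-1}y^{-1}=1+2(X\times Y)(yx)^{-1}$. So the commutator in $(L,*)$ is
\begin{equation}\label{E:comm}
c(X,Y)=2u\,\big(X\times Y+R\times(X\times Y)\big),\qquad\text{where $R=Y*X$ and $u\in\ZZ_p^\times$}.
\end{equation}
Hence $2\Lambda$ is a normal subgroup of $(L,*)$ with abelian quotient. Elements in the same coset are congruent modulo $2\Lambda$, since $(L\cdot\Lambda)L\subseteq\Lambda$.

\smallskip\noindent\emph{Step 2: the gain from $g$.}
For the assertion with $\kappa=1$, take $g=1$. Put $\tau(X)=gXg^{-1}-X$ and $L_g=\{X\in L:\tau(X)\in2\Lambda\}$. Taking the commutator with $g$ is a homomorphism from $\Sigma$ to the abelian quotient just found, and its kernel lies in $L_g$. Therefore
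\begin{equation}\label{E:product}
\lambda(\Sigma')\ge\lambda(\Sigma'\cap2\Lambda)\cdot\frac{\lambda(\Sigma)}{\lambda(\Sigma\cap L_g)}.
\end{equation}

We claim that $\lambda(L_g)\le\lambda(L)/\kappa$. This is clear for $g=1$. Otherwise extend $U$ to a basis $U,X,Y$ of $L$. Since $U\cdot(X\times Y)\neq0$, the lattice $2\Lambda$ meets the plane $U^\perp$ in $2U\times L$. The maps $\tau$ and $X\mapsto2U\times X$ both kill $U$ and preserve $U^\perp$, where their determinants are $-s(g)$ and $-4U^2$. Comparing areas in the inclusion $\tau(L_g)\subseteq2U\times L$ gives $[L:L_g]\ge\kappa$, as claimed.

\smallskip\noindent\emph{Step 3: the case where $\Sigma\to L/pL$ is surjective.}
Given $X,Y\in\Sigma$, let $R=Y*X$ and choose $Z\in\Sigma$ congruent to $X\times Y$ modulo $pL$. By (\ref{E:comm}), $c(R,Z)$ is a unit times $2R\times(X\times Y)$ modulo $2p\Lambda$. So $2X\times Y$ lies in the span of $c(X,Y)$ and $c(R,Z)$ modulo $2p\Lambda$. Lemma~\ref{L:gen} gives $\Sigma'\supseteq2\Lambda$. Then (\ref{E:product}) gives $\lambda(\Sigma')\ge|4|\kappa\lambda(L)\lambda(\Sigma)$, which implies (\ref{E:goal}).

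\smallskip\noindent\emph{Step 4: the remaining case.}
The image of $\Sigma$ spans $L/pL$ and is a group under the law $X+Y+X\times Y$. If $p$ is odd, it contains all multiples of the commutator $2X\times Y$, so it is closed under addition and we are in Step 3. Thus $p=2$, and the image is $\{0,v_1,v_2,v_3\}$ for a basis $v_1,v_2,v_3$ of $L/2L$. The group law forces $v_k\times v_l=v:=v_1+v_2+v_3$ for $k\neq l$.

Lift each $v_k$ to $X_k\in\Sigma$, and put $V=X_1\times X_2+X_2\times X_3+X_3\times X_1$. As $g$ permutes the $v_k$, we have $V\in L_g$. As $V$ reduces to $v$, the sets $\Sigma$ and $\Sigma+V$ are disjoint. Hence
\[
\lambda(\Sigma)\le\tfrac12\lambda(L)\qquad\text{and}\qquad\lambda(\Sigma\cap L_g)\le\tfrac12\lambda(L_g).
\]

Put $Z=X_1\times X_2$ and $C=c(X_1,X_2)$. Then $X_1,X_2,Z$ is a basis of $L$, so $Z$, $X_1\times Z$, $X_2\times Z$ is a basis of $\Lambda$. By (\ref{E:comm}), the coefficient of $Z$ in $C/2$ is a unit, and $c(X_k,C)\equiv4X_k\times Z\pmod{8\Lambda}$. So $C*C$, $c(X_1,C)$ and $c(X_2,C)$ span $4\Lambda$, and Lemma~\ref{L:gen} gives $\Sigma'\supseteq4\Lambda$. Since $C\notin4\Lambda$, we have $\lambda(\Sigma'\cap2\Lambda)\ge\frac14\lambda(2\Lambda)$. Now (\ref{E:product}) gives
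\[
\lambda(\Sigma')\ge\tfrac12|4|\,\kappa\,\lambda(L)\lambda(\Sigma)\ge|4|\,\kappa\,\lambda(\Sigma)^2.\qedhere
\]
\end{proof}

\subsection{The remaining local bounds}

\begin{proof}[Proof of Proposition~\ref{P:local}(\ref{L:odd})]
The group $\Gb$ has a normal Sylow $p$-subgroup. Its inverse image in $N$ is tight, is normal in $G$, and has index $(p^2-1)q$ in $\GL_2(\ZZ_p)$. Proposition~\ref{P:square} gives $i\le(p^2-1)p^2q^2/\kappa$. If $G$ is not unipotent, choose $g\in G$ with distinct eigenvalues modulo $p$. Then $s(g)$ is a unit, and the positive valuation of $U^2$ is even. So $\kappa\ge p^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:local}(\ref{L:two})]
We may assume $G\subseteq B$. With $n=[\GL_2(\ZZ_2):G]=\varepsilon m$, we must show that $i\le\frac43n^2$. Define a homomorphism
\[
\varphi=(\varphi_1,\varphi_2,\varphi_3)\colon B\to\FF_2^3,\qquad x=\mat abcd\mapsto\Big(b,\ \frac c2,\ \frac{\det x-1}2\Big).
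\]
The half-trace of $x$ is a unit if and only if $ad\equiv1\pmod4$, that is, $\varphi_3=\varphi_1\varphi_2$. If it is not a unit, then $U_x=x-\frac12\tr x$ has unit square. In Proposition~\ref{P:square} with $g=x$, we can then take $U=2^kU_x$ with $k\ge1$, and $\kappa=4^k$.

This proves the bound whenever $G$ has a tight subgroup of index at most $2$. Otherwise, either $\varphi(G)=\FF_2^3$, or $\varphi(G)$ is a plane with no nonzero solution of $\varphi_3=\varphi_1\varphi_2$. The only such plane is $\Pi\colon\varphi_3=\varphi_1+\varphi_2$. Let $h=\diag(1,-1)$, $e=\mat0100$ and $f=\mat0010$. Then $\theta(\ker\varphi)$ is the lattice $L_0=\langle2h,2e,4f\rangle$. It has measure $1/16$, and it satisfies the hypotheses of Lemma~\ref{L:gen}.

\smallskip\noindent$\bullet$ Suppose that $\varphi(G)=\Pi$. Apply Proposition~\ref{P:square} to $G\cap\ker\varphi$, which has index $4$ in $G$. We are done if $k\ge2$ for some $x\in G$ outside $\ker\varphi$. Otherwise $L$ contains $2U_x$ for all such $x$. These elements are congruent to $2h+2\varphi_1(x)e+4\varphi_2(x)f$ modulo $2L_0$, so they span $L_0$. By Lemma~\ref{L:gen}, $G=\varphi^{-1}(\Pi)$ and $n=6$.

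Now $G$ contains the pairwise anticommuting matrices $h+e$, $h-2f$ and $h+e-2f$, so $-1\in[G,G]$. If $U$ is any one of them, then $1+2U\in G$, and another one conjugates it to $1-2U$. So $\theta([G,G])$ contains $4U/(1+4U^2)$. These three elements span $2L_0$. Lemma~\ref{L:gen} and (\ref{E:volume}) give $i\le48=\frac43n^2$.

\smallskip\noindent$\bullet$ Suppose that $\varphi(G)=\FF_2^3$. If $G=B$, then $n=3$ and $i\le12$ by part (\ref{L:small}). Otherwise $n\ge6$, and it suffices to show that $i\le48$. The group $B$ is generated by $T$, $T_2$ and diagonal matrices, all of which act trivially on $L_0/2L_0$. So $\theta(xyx^{-1}y^{-1})$ modulo $2L_0$ depends only on $\varphi(x)$ and $\varphi(y)$. The commutators of $h$ with $T$ and $T_2$ thus show that $\theta([G,G])$ contains elements $X\equiv2e$ and $Y\equiv4f$ modulo $2L_0$.

These elements and their squares span planes in $L_0/2L_0$ and $2L_0/4L_0$. Their fourth powers and $c(X,Y)\equiv8h\pmod{8L_0}$ span $4L_0$. By Lemma~\ref{L:gen}, $\theta([G,G])$ has index at most $4$ in $L_0$, and (\ref{E:volume}) gives $i\le48$.
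\end{proof}

\section{Proof of Theorem~\ref{T:group}}\label{S:global}

\subsection{Separating the primes}

Let $I$ be the index to be bounded. If a prime $p\ge5$ does not divide the level of $\Gamma_G$, then $G$ contains the perfect group $\SL_2(\ZZ_p)$. Projecting away from $p$ then leaves $I$ unchanged and can only enlarge $\Gamma_G$. So by Proposition~\ref{P:CP}(\ref{CP:level}), we may replace $M$ by $6$, or by $6\ell$ for a prime $5\le\ell\le19$ that divides the level of $\Gamma:=\Gamma_G$. Let $m$ be the index of $\Gamma$.

Put $\varepsilon_p=[\ZZ_p^\times:\det G_p]$, so that $\varepsilon_2\le4$ and $\varepsilon_p\le2$ for odd $p$. The hypotheses on $K$ will be used only through the following consequences:
\begin{itemize}
\item in case (b), $(\varepsilon_2,\varepsilon_3,\varepsilon_5)\ne(4,2,2)$;
\item in case (c), $\det G_2$ contains some $\delta\equiv3\pmod4$, and so $\varepsilon_2\le2$;
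\item in case (d), $\varepsilon_2=\varepsilon_3=1$;
\item in case (e), which is contained in case (d), $\varepsilon_p=1$ for all $p\le11$.
\end{itemize}

Order the primes dividing $M$, with $2$ first. Let $N_p\subseteq G_p$ consist of the $p$-components of the elements of $G$ that are trivial at all earlier primes. It is admissible and normal in $G_p$, and $N_2=G_2$. Let $i_p$ and $m_p$ be the numbers attached to $(G_p,N_p)$ in \S\ref{SS:local}.

The same construction applies to any closed subgroup of $\SL_2(\ZZ_M)$, and the index of the subgroup is the product of the indices of the resulting local groups. For $[G,G]$, the local group at $p$ contains $[G_p,N_p]$. For $G\cap\SL_2(\ZZ_M)$, it lies in $N_p$. Hence
\[
I\le{\prod}_p\,i_p\qquad\text{and}\qquad{\prod}_p\,m_p\ \text{ divides }\ m.
\]
Whatever the types of $G_2$ and $G_3$, Proposition~\ref{P:local} gives
\begin{equation}\label{E:crude}
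i_2\le\tfrac{64}3m_2^2,\qquad i_2\le\tfrac{16}3m_2^2\ \text{ if }\varepsilon_2\le2,\qquad i_3\le\tfrac92m_3^2.
\end{equation}

Let $p$ be the last prime. Let $\Gamma'$ be the congruence subgroup attached to the projection of $G$ away from $p$, and denote its invariants by $m',c',\nu_2',\nu_3'$. Then $m'm_p$ divides $m$, and the product of the earlier local indices $m_2,\dots$ divides $m'$. Suppose that $\Gamma$ lies in a group $\Gamma''$ of $p$-power level, with invariants $m'',c'',\nu_2'',\nu_3''$. The levels are coprime, so the invariants of $\Gamma'\cap\Gamma''$ are the products of those of $\Gamma'$ and $\Gamma''$. Its genus is at most $1$, and that of $\Gamma'$ is at least $0$. So (\ref{E:genus}) gives
\begin{equation}\label{E:RH}
m'm''\le6c'c''+3\nu_2'\nu_2''+4\nu_3'\nu_3''\le(m'+12)\max(c'',\nu_2'',\nu_3'').
\end{equation}

We use the following classical values. The group $\Gamma_0(p)$ has index $p+1$ and two cusps. The nonsplit Cartan group $\Gamma_{\rm ns}(p^j)$ has index $p^{2j-1}(p-1)$ and $p^{j-1}(p-1)$ cusps. Both have $\nu_2,\nu_3\le2$; in particular $\Gamma_{\rm ns}(9)$ has genus greater than $1$. For $p\ge5$, the group $\pm\Gamma_1(p)$ has index $(p^2-1)/2$, has $p-1$ cusps, and has no elliptic points. The subgroup of index $2$ has $(c,\nu_2,\nu_3)=(1,0,2)$.

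\subsection{The case $m>84$}

Here $\Gamma$ is conjugate to one of the groups (\ref{E:big}). Its closure contains the scalar that is $-1$ at $3$ and $1$ elsewhere, which rules out $(24,12)$ and $(15,15)$. So $M=6$, and either $(r,d)=(32,8)$, $m=96$ and $m_3=1$, or $(r,d)=(27,9)$, $m=108$ and $m_2=1$. By (\ref{E:crude}) and Proposition~\ref{P:local}(\ref{L:small}), we have $I\le589824$ or $I\le209952$, respectively. In case (c) we have $I\le147456$ or $I\le104976$.

Now assume case (d). Let $p$ be the prime dividing $r$, and let $H$ be the closure of $\Gamma$ in $\SL_2(\ZZ_p)$. All traces in $H$ are $\pm2$ modulo $r$, and $N=\ZZ_p^\times H$ is a tight normal subgroup of $G_p$. On the group (\ref{E:big}), $\theta$ takes values $\mat\alpha\beta\gamma{-\alpha}$ with $d\mid\alpha$ and $r\mid\gamma$. So $U^2\in r\ZZ_p$ in Proposition~\ref{P:square}. Choose $g\in G_p$ of determinant $-1$, so that $s(g)=-(\tr g)^2-4$.

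If $p=3$, then $s(g)$ is a unit, $\kappa\ge27$ and $n=216$. So $i_3\le1944$ and $I\le3888$. If $p=2$, then $s(g)+2$ is the trace of $-g^2\in H$, so $s(g)$ is $0$ or $-4$ modulo $32$. The first is impossible since $-4$ is not a square modulo $16$. So $\kappa\ge32$ and $n=384$, which gives $I\le6144$.

From now on we assume that $m\le84$.

\subsection{The case where $\ell$ is present and $G_\ell$ is not large}

Use the order $2,3,\ell$, so that $m_2m_3$ divides $m'$. The integer $m'$ has no prime factor greater than $3$. Also $m_3\ne2$, since $\SL_2(\ZZ_3)$ has no subgroup of index $2$. Proposition~\ref{P:local} gives these upper bounds for $i_2$ (left) and $i_3$ (right):
\[
\begin{array}{l|rrrrr}
m_2&1&2&3&4&6\\\hline
\text{always}&4&16&96&32&768\\
\text{case (c)}&2&12&12&16&192\\
\text{case (d)}&2&12&12&12&48
\end{array}
\qquad\qquad
\begin{array}{l|rrrr}
m_3&1&3&4&6\\\hline
\text{always}&3&12&72&72\\
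\text{case (d)}&1&6&8&72
\end{array}
\]
If $(m',c')=(6,3)$, then $m_3=1$ by Proposition~\ref{P:CP}(\ref{CP:cusps}), and in case (c) we have $i_2\le96$ by Proposition~\ref{P:local}(\ref{L:small}). Multiplying, we bound $i_2i_3$ as follows:
\[
\begin{array}{l|cccc}
&m'=1&m'\le3&m'\le4\text{ or }(m',c')=(6,3)&m'\le6\\\hline
\text{always}&12&288&2304&2304\\
\text{case (c)}&6&36&288&576\\
\text{case (d)}&2&12&48&144
\end{array}
\]
Let $q$ be the largest power of $\ell$ dividing $m_\ell$, and recall that $m'm_\ell\le84$.

Suppose that $G_\ell$ is unipotent. Then (\ref{E:RH}) for $\pm\Gamma_1(\ell)$ reads $(\ell+1)m'\le12c'$. This forces $\ell\le11$, and it forces $c'=3$ if $m'=6$. As $\varepsilon_\ell=2$, we are not in case (e). Since $m_\ell=(\ell^2-1)q/2$, the possibilities are the first four rows of the table below.

Suppose that $G_\ell$ is split or nonsplit. If $q=1$, then it is split, and (\ref{E:RH}) for $\Gamma_0(\ell)$ gives $m'\le24/(\ell-1)$. If $q>1$, then $(\ell-1)q\le84$ forces $q=\ell\in\{5,7\}$. We then have $m'\le3$ for $\ell=5$ and $m'=1$ for $\ell=7$. For split groups this follows from $\ell(\ell+1)m'\le84$. For nonsplit groups it follows from (\ref{E:RH}) for $\Gamma_{\rm ns}(\ell)$, whose first inequality excludes $(\ell,m')=(7,2)$. These are the last four rows.
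\[
\begin{array}{l|l|r|rrr}
(\ell,q)&\text{condition on }\Gamma'&i_\ell\le&I\le&\text{in case (c)}&\text{in case (d)}\\\hline
(5,1)&m'\le4\text{ or }(m',c')=(6,3)&600&1382400&172800&28800\\
(5,5)&m'=1&15000&180000&90000&30000\\
(7,1)&m'\le3&2352&677376&84672&28224\\
(11,1)&m'=1&14520&174240&87120&29040\\\hline
(5,1),\,(7,1)&m'\le6&48&110592&27648&6912\\
(\ell,1),\ \ell\ge11&m'\le2&360&103680&12960&4320\\
(5,5)&m'\le3&600&172800&21600&7200\\
(7,7)&m'=1&2352&28224&14112&4704
\end{array}
\]
This proves (a), (c), (d) and (e). For (b), only the first row needs attention. There $\varepsilon_5=2$, so $\varepsilon_2\le2$ or $\varepsilon_3=1$. We have $i_2i_3\le288$ if $m'\le4$, and $i_2i_3\le\max(192\cdot3,\,768\cdot1)$ if $m'=6$. Hence $I\le460800$.

\subsection{The case where $\ell$ is absent or $G_\ell$ is large}

Use the order $2,\ell,3$, and put $m_\ell=i_\ell=1$ if $\ell$ is absent. If $\ell$ is present, then $G_\ell\not\supseteq\SL_2(\ZZ_\ell)$. Otherwise, as $\GL_2(\ZZ_6)$ is prosolvable, the derived series of $G$ would intersect in $\SL_2(\ZZ_\ell)$, and $\ell$ would not divide the level. By Dickson's classification, the order of $\Gb_\ell$ is therefore prime to $\ell$. So $m_\ell\ge\ell$ and $i_\ell\le2\varepsilon_\ell m_\ell\le m_\ell^2$. Now (\ref{E:crude}) gives
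\[
I\le96\cdot84^2=677376,\qquad\text{and}\qquad I\le24\cdot84^2=169344\ \text{ in case (c)}.
\]

It remains to treat (d) and (e), so assume $\varepsilon_2=\varepsilon_3=1$. The index $m_2\le84$ has the form $2^k$ or $3\cdot2^k$. Parts (\ref{L:large}), (\ref{L:ns}) and (\ref{L:two}) of Proposition~\ref{P:local} give $i_2\le3072$, and also
\[
i_2\le8m_2\ \text{ if }m_2\le7,\qquad i_2\le24m_2\ \text{ if }m_2\le16,\qquad i_2\le32m_2\ \text{ if }m_2\le28.
\]

\noindent$\bullet$ Suppose that $m_3=1$, so $i_3=1$. If $\ell$ is absent, then $I\le3072$. Otherwise $m_2\le16$ and $I\le48\varepsilon_\ell m_2m_\ell\le4032\,\varepsilon_\ell$. This suffices unless we are in case (e) with $\varepsilon_\ell=2$. But then $\ell\ge13$, so $m_2\le6$ and $I\le32m_2m_\ell\le2688$.

\smallskip\noindent$\bullet$ Suppose that $m_3\ge3$ and $i_3\le2m_3$. Then $m_2m_\ell\le28$, and $m_2\le5$ if $\ell$ is present. So $i_2i_\ell\le32m_2m_\ell$ and $I\le64\cdot84=5376$.

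\smallskip\noindent$\bullet$ Suppose that $m_3\ge3$ and $i_3>2m_3$. Since $\varepsilon_3=1$, Proposition~\ref{P:local} shows that either $G_3$ is split and $12\mid m_3$, or $G_3$ is nonsplit. In the latter case, (\ref{E:RH}) for $\Gamma_{\rm ns}(3)$ gives $m'\le6$. So $m_2m_\ell\le7$ in both cases, and $i_2i_\ell\le56$. If $i_3\le72$, then $I\le4032$.

We claim that $i_3>72$ implies $36\mid m_3$. By Proposition~\ref{P:local}(\ref{L:odd}), it implies $9\mid m_3$. If $G_3$ is split or $\Nb_3=1$, then $4\mid m_3$ as well. Otherwise Proposition~\ref{P:local}(\ref{L:ns}) applies, because $\varepsilon_3=1$ forces $\#\Gb_3=4$. The genus of $\Gamma_{\rm ns}(9)$ forces $j=1$, so $i_3\le72$. This proves the claim.

So assume that $i_3>72$. Then $36\mid m_3$, whence $i_3\le648$, $m_2\le2$, and $\ell$ is absent. We get $I\le4\cdot648$ unless $m_2=2$ and $G_2$ is nonsplit. We finish by excluding this possibility.

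By Goursat's lemma, $G_3/N_3$ is a quotient of $G_2$. So it has a normal Sylow $2$-subgroup of index dividing $3$. That subgroup is cyclic, because the Sylow $2$-subgroups of $PG_3$ are. Hence $G_3/N_3$ is cyclic, and $[G_3,N_3]=[G_3,G_3]$. The claim therefore applies with $N_3$ replaced by $G_3$, and shows that $\Gamma''=\Gamma_{G_3}$ has index $36$. Let $g''$ be its genus. As $\Gamma'$ has index $2$, (\ref{E:RH}) and (\ref{E:genus}) give
\[
72\le6c''+8\nu_3''\le2(48-12g'')-6c''.
\]
Thus $g''=0$ and $c''\le4$, which contradicts Proposition~\ref{P:CP}(\ref{CP:cusps}). This completes the proof of Theorem~\ref{T:group}.\qed

\end{document}
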